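\documentclass[aps,pra,floatfix,tightenlines,twocolumn]{revtex4}

\usepackage{amsmath,amssymb}

\begin{document}

\title{Quantum Computation with the Least Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In a qubus computer the qubits take turns to displace a common bus mode,
and four such operations give a two-qubit gate with no measurement. We
find the exact cost of the $N$-qubit version of this gate, in which every
pair receives its own freely chosen coupling. It is
$\lceil (N^2+3N+6)/4\rceil$ operations, or $(N^2+3N-2)/2$ if only two
fixed quadratures are available. The best earlier sequence uses
$N^2-N+2$. Our sequences are explicit and exact, work for any state of
the bus, and have amplitudes bounded independently of $N$. We also
generate the $m\times n$ cluster state in $2mn$ operations, the minimum
possible, where about $8mn/3$ were needed before. For approximate gates
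we determine, up to a constant factor, how operations can be traded for
amplitude.
\end{abstract}

\maketitle

\section{Introduction}

Oscillators have become working components of quantum processors. The
motion of trapped ions has long been used to carry interactions between
qubits \cite{mil99,sor00}, and qubit-controlled displacement of a
microwave cavity is now an established operation \cite{eic22}. The qubus
computer of Spiller \emph{et al.} \cite{spi06} builds a whole
architecture on this resource. Its qubits never couple to one another.
They interact, one at a time, with a single bus mode. In the most useful
form of the scheme, four controlled displacements take the bus around a
closed loop and leave a geometric phase \cite{mil99,wan02} on two qubits,
so nothing has to be measured. Exact gates based on dispersive couplings
followed in Refs.~\cite{loo08,pro12}.

Since the bus serves one qubit at a time, the number of bus operations is
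a basic measure of cost. A computation usually calls for many commuting
gates together, so the natural task is the Ising gate
\begin{equation}
\label{ising}
U(J)=\exp\Big(i\sum_{i<j}J_{ij}\,\sigma_{zi}\sigma_{zj}\Big)
\end{equation}
on $N\ge2$ qubits, with $M=N(N-1)/2$ arbitrary real couplings. Repeating
the gate of Ref.~\cite{spi06} for each pair takes $2N^2-2N$ operations.
The issue we address here is how few are really needed.

It is known that operations can be shared between gates
\cite{lou07,bro11,pro15,pro16}. The shortest sequence for
Eq.~(\ref{ising}) that we know of is due to Brown, De, Kendon and Munro
\cite{bro11} and has $N^2-N+2$ operations. They also gave a lower bound
of $N^2-N$, which suggests that nothing more can be gained. That bound
assumes that displacements come in pairs, the second undoing the first.
For the $m\times n$ cluster state \cite{rau01}, the count has been reduced
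from $4mn$ \cite{lou07} to $3mn-2(m+n)+4$ \cite{hor11}, and then to
$(8mn-4m-4n-8)/3$ \cite{bro12}.

We settle both counting problems, and also their approximate version for
general couplings. Our results are as follows.
\begin{enumerate}
\item Every gate $U(J)$ can be performed exactly with
\begin{equation}
\label{main}
L_{\rm opt}(N)=\left\lceil\frac{N^2+3N+6}{4}\right\rceil
\end{equation}
controlled displacements, each of magnitude below $8.4$. For almost every
$J$ there is no shorter sequence, whatever its amplitudes.
\item If each displacement must be along the position or the momentum
axis, as in Ref.~\cite{bro11}, the same statements hold with
\begin{equation}
\label{perp}
L_{\perp}(N)=\frac{N^2+3N-2}{2}\;.
\end{equation}
This is below $N^2-N$ for all $N\ge5$.
\item The $m\times n$ cluster state can be generated with $2mn$
controlled displacements, and not with fewer.
\item With magnitudes at most $B\ge4$ and an allowed error $\eta\le1/4$,
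the worst-case number of operations for $U(J)$ is
\begin{equation}
\label{trade}
\Theta\left(N+N^2\,\frac{\ln(N/\eta)}{\ln(BN/\eta)}\right),
\end{equation}
with universal constants. For large enough $B$ it is exactly $2N$.
\end{enumerate}
Table~\ref{counts} compares the counts. At $N=2$, Eq.~(\ref{main}) shows
that the original four-step gate cannot be shortened.

\begin{table}[b]
\caption{Bus operations for an arbitrary $N$-qubit Ising gate.}
\label{counts}
\begin{ruledtabular}
\begin{tabular}{lrrrrrrr}
$N$ & 2 & 3 & 4 & 5 & 6 & 10 & 20\\
\hline
Pair by pair \cite{spi06} & 4 & 12 & 24 & 40 & 60 & 180 & 760\\
Ref.~\cite{bro11} & 4 & 8 & 14 & 22 & 32 & 92 & 382\\
Two quadratures, $L_\perp$ & 4 & 8 & 13 & 19 & 26 & 64 & 229\\
Any direction, $L_{\rm opt}$ & 4 & 6 & 9 & 12 & 15 & 34 & 117
\end{tabular}
\end{ruledtabular}
\end{table}

Some ingredients are familiar. Reference~\cite{bro11} works in rounds and
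carries one qubit over from each round to the next, and
Ref.~\cite{spi06} notes that displacements need not be orthogonal. Pulse
shapes for simultaneous ion-trap gates can be found by solving linear
equations for one qubit after another \cite{grz20}. Our procedure also
resembles the elimination of an antisymmetric matrix with $2\times2$
pivots \cite{bun82}, and parameter counting is a standard route to
circuit lower bounds \cite{she04}. What is new is a schedule in which
every qubit stays on the bus until its couplings are finished, unwanted
couplings are absorbed into later steps, and the parameter count is met
exactly.

We use the notation of Ref.~\cite{spi06}. The bus has annihilation
operator $a$, and qubit $j$ can be coupled to any quadrature through
\begin{equation}
H_{int}=\hbar\chi\,\sigma_{zj}\,(a^\dagger e^{i\theta}+ae^{-i\theta})\;.
\end{equation}
One \emph{bus operation} is the resulting unitary $D(\beta\sigma_{zj})$,
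where $D(\beta)=\exp(\beta a^\dagger-\beta^*a)$ and the complex number
$\beta$ is set by $\theta$ and the interaction time. For complex $u$ and
$v$ we write $u\wedge v={\rm Im}(u^*v)$, the oriented area that they span
in phase space.

\section{Many-qubit gates through controlled bus displacements}

Consider $L$ operations, the $t$th being $D(\beta_t\sigma_{z\,q(t)})$. We
call the list $q(1),\dots,q(L)$ the \emph{order} of the sequence. Define
the \emph{position} of qubit $j$ just before step $t$ as
\begin{equation}
b_j(t)=\sum_{s<t,\;q(s)=j}\beta_s\;,
\end{equation}
and let $b_j$ be its final value. Repeated use of
$D(v)D(u)=e^{i\,u\wedge v}D(u+v)$ shows that, apart from a global phase,
the sequence equals $U(J)\,D(\sum_jb_j\sigma_{zj})$, where
\begin{equation}
\label{Jgen}
J_{ij}=\sum_{s<t,\;\{q(s),q(t)\}=\{i,j\}}\beta_s\wedge\beta_t\;.
\end{equation}
Three features of this expression will be used throughout.
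\begin{enumerate}
\item The bus disentangles only if $b_j=0$ for every $j$. Indeed, the
coherence between two basis states that differ in qubit $j$ is
multiplied, up to a phase, by the bus expectation of $D(2b_j)$. For
$b_j\neq0$ this has modulus below one in every state, because a
displacement has no normalisable eigenvector. We call a sequence with all
$b_j=0$ \emph{closed}. It acts as $U(J)$ on the qubits and as the
identity on the bus.

\item In a closed sequence, the sum of $\beta_s\wedge\beta_t$ over all
$s$ with $q(s)=i$ and all $t$ with $q(t)=j$ is $b_i\wedge b_j=0$. The
terms of Eq.~(\ref{Jgen}) in which $j$ comes first therefore have the
same total as those in which $i$ comes first, and
\begin{equation}
\label{Jclosed}
J_{ij}=2\sum_{t:\;q(t)=j}b_i(t)\wedge\beta_t\qquad(i\ne j)\;.
\end{equation}
It is enough to follow the moves of one qubit in each pair.

\item Adding $\pi$ to a coupling changes only the sign of $U(J)$.
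Conversely, the gate fixes each $J_{ij}$ modulo $\pi/2$, even if
single-qubit $z$ rotations and a global phase are ignored. To see this,
hold the other qubits fixed. The product of the diagonal entries for
$00$ and $11$, divided by the product for $01$ and $10$, is
$e^{4iJ_{ij}}$.
\end{enumerate}
Unconditional displacements, $z$ rotations and bit flips placed between
the operations do not help. Commuting them to the end only changes the
signs of some $\beta_t$ and adds $z$ rotations.

For the constructions it is convenient to write $\beta=\sqrt{\pi/2}\,v$,
to call $v$ a \emph{move}, and to let $V_j$ be the current position of
qubit $j$ in the same units. For each $i<j$ we keep a running total
$k_{ij}$, initially zero, with the rule
\begin{equation}
\label{rule}
\begin{split}
&\text{a move $v$ of qubit $j$ adds $V_i\wedge v$ to $k_{ij}$}\\
&\text{for every $i<j$.}
\end{split}
\end{equation}
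By Eq.~(\ref{Jclosed}), a closed sequence has couplings $\pi k_{ij}$. We
say that a pair is \emph{completed} when $k_{ij}\equiv J_{ij}/\pi$ for the
target $J$, where $\equiv$ denotes equality modulo $1$.

To \emph{close} qubit $j$ is to return $V_j$ to zero for good. In all
constructions that use rule (\ref{rule}), qubits are closed in increasing
order. Closing a qubit then changes no $k_{ij}$, and once qubit $i$ is
closed its totals $k_{ij}$ never change again. So it suffices to complete
every pair containing $i$ before closing $i$.

\section{Lower bounds through counting of parameters}
\label{lower}

Fix an order of length $L$. If it omits some qubit, that qubit has no
couplings, and the attainable $J$ form a set of measure zero. Otherwise
the closed sequences form a real vector space of dimension $2(L-N)$, and
Eq.~(\ref{Jgen}) is a polynomial map from this space to $\mathbb{R}^M$.

Applying one area-preserving linear map of the plane to all the $\beta_t$
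keeps the sequence closed and leaves $J$ unchanged. Wherever $J\neq0$,
two of the $\beta_t$ are linearly independent over the reals. The three
generators of $SL(2,\mathbb{R})$ then give three independent directions
along which $J$ is constant, so the derivative of the map has rank at
most $2(L-N)-3$. If this is less than $M$, every nonzero value is a
critical value, and by Sard's theorem the image has measure zero.

There are finitely many orders of each length, and the ambiguity modulo
$\pi/2$ adds only countably many translates. Thus all $J$ outside a set
of measure zero require
\begin{equation}
2(L-N)-3\ge M\;,
\end{equation}
which is $L\ge L_{\rm opt}(N)$. The order is allowed to depend on $J$
here, and the amplitudes are unrestricted.

Now suppose that each $\beta_t$ is real or imaginary, and fix which it is
at each step. There are $L$ real parameters, with one closure condition
for each axis that each qubit uses. Two qubits confined to the same axis
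have zero coupling. Outside a set of measure zero, therefore, at most two
qubits use a single axis, and there are at least $2N-2$ independent
conditions. One symmetry survives, which stretches one axis and shrinks
the other. The same argument gives $L-(2N-2)-1\ge M$, which is
$L\ge L_\perp(N)$.

\section{Optimal gate through displacements in two quadratures}
\label{twoquad}

We begin with the simpler construction. Here and in the next section we
choose any $A\ge4$ and put $\delta=2/A$.

First move qubit $1$ to $V_1=A$. There follow rounds $i=1,\dots,N-1$, in
which qubit $i$ is the \emph{pivot}. At the start of round $i$ all earlier
qubits are closed. The \emph{active} coordinate of the pivot, namely
${\rm Re}\,V_i$ for odd $i$ and ${\rm Im}\,V_i$ for even $i$, is within
$\delta$ of $A$.

Each qubit $j>i$ now makes one move, imaginary for odd $i$ and real for
even $i$. By rule (\ref{rule}) a move of signed length $\xi$ adds
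$\xi\,{\rm Re}\,V_i$ or $-\xi\,{\rm Im}\,V_i$ to $k_{ij}$. The values of
$\xi$ that complete the pair $(i,j)$ are spaced by at most
$1/(A-\delta)\le2\delta$. We can therefore complete it while leaving the
moved coordinate within $\delta$ of any value we like. We choose $A$ for
$j=i+1$, which prepares the next pivot, and $0$ for the other qubits.
These moves also alter couplings among the qubits $j>i$. The changes are
recorded in the running totals and absorbed in later rounds.

The round ends by closing qubit $i$, and after the last round we close
qubit $N$. Qubit $1$ has moved only along the real axis and qubit $2$
only along the imaginary axis, so each closes in one operation. The
others take two. The total is
\begin{equation}
1+M+2+2(N-2)=L_\perp(N)\;,
\end{equation}
and no move is longer than $A+2\delta$.

\section{Optimal gate through displacements in arbitrary directions}
\label{general}

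A move in an arbitrary direction has two real parameters and can set two
couplings. Call $(e,f)$ a \emph{frame} if
\begin{equation}
|e-A|\le\delta\;,\qquad |f-iA|\le2\delta\;.
\end{equation}
For any frame, any real $\rho,\rho'$ and any complex $y$, there is a $v$
with
\begin{equation}
\label{solve}
e\wedge v\equiv\rho\;,\qquad f\wedge v\equiv\rho'\;,\qquad
|v-y|\le\delta\;.
\end{equation}
To find it, take $s,s'\in[-\frac12,\frac12]$ with
$s\equiv\rho-e\wedge y$ and $s'\equiv\rho'-f\wedge y$, and set
\begin{equation}
\label{explicit}
v=y+\frac{sf-s'e}{e\wedge f}\;.
\end{equation}
The two congruences follow by substitution. Since
$e\wedge f\ge A^2-3A\delta-2\delta^2>0$,
\begin{equation}
|v-y|\le\frac{|e|+|f|}{2\,e\wedge f}
\le\frac{A+3/A}{A^2-6-8/A^2}\le\frac{2}{A}\;,
\end{equation}
where the last inequality is $A^2-16/A^2\ge15$, true for $A\ge4$.

Say that a qubit is \emph{near} a point if its position is within
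$\delta$ of it. Equation~(\ref{solve}) means that if two qubits are near
$A$ and $iA$, one move of any later qubit can complete its pairs with
both of them and leave it near any chosen point.

Using pivots two at a time would already give $N^2/4+O(N)$ operations.
However, the single coupling inside each pivot pair would waste half a
move. Four qubits have six internal couplings, and we now show that three
moves can set them all.

Let $a,b,c,d$ be four consecutive labels, in increasing order. We call
this block \emph{ready} if
\begin{itemize}
\item all earlier qubits are closed, with all their pairs completed,
\item $a$ is near $A$ and $c$ is near $iA$, and
\item $b$, $d$ and all later qubits are near $0$.
\end{itemize}
A ready block is processed in three stages.

\emph{Stage (i).} Move $b$ by $u$, then $d$ by $w$, then $c$ by $v$. Let
$V_a,\dots,V_d$ be the positions before the stage, and let
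$\rho_{ij}=J_{ij}/\pi-k_{ij}$ be the amounts still required at that time.
By rule (\ref{rule}), the six internal pairs are completed if
\begin{align}
V_a\wedge w&\equiv\rho_{ad}\;, & V_c\wedge w&\equiv\rho_{cd}\;,
\label{eqw}\\
V_a\wedge u&\equiv\rho_{ab}\;, & (V_b+u)\wedge w&\equiv\rho_{bd}\;,
\label{equ}\\
V_a\wedge v&\equiv\rho_{ac}\;, & (V_b+u)\wedge v&\equiv\rho_{bc}\;.
\label{eqv}
\end{align}
These conditions are quadratic, but they become linear when solved in the
order $w,u,v$, which is not the order of execution.
\begin{enumerate}
\item Solve Eq.~(\ref{eqw}) with the frame $(V_a,V_c)$ and $y=iA-V_d$.
Then $d$ ends near $iA$. Also $|w-iA|\le2\delta$, so $(V_a,w)$ is a
frame.
\item The second condition in Eq.~(\ref{equ}) reads
$w\wedge u\equiv V_b\wedge w-\rho_{bd}$. Solve for $u$ with the frame
$(V_a,w)$ and $y=iA-V_b$. Then $b$ ends near $iA$, so $(V_a,V_b+u)$ is a
frame.
\item Solve Eq.~(\ref{eqv}) with this frame and $y=A-V_c$. Then $c$ ends
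near $A$.
\end{enumerate}
After this stage the positions of $(a,b)$ form a frame, and so do those
of $(c,d)$.

\emph{Stage (ii).} Move each qubit $j>d$ once, completing $(a,j)$ and
$(b,j)$ and leaving $j$ near $0$. Then close $a$ and $b$.

\emph{Stage (iii).} Move each qubit $j>d$ once more, completing $(c,j)$
and $(d,j)$. Leave $j$ near $A$ if $j=d+1$, near $iA$ if $j=d+3$, and
near $0$ otherwise. Then close $c$ and $d$.

No completed pair is disturbed. The four block qubits make only closing
moves after stage (i), and $a$ and $b$ are at zero when the later qubits
move in stage (iii). If at least four qubits remain, the next block is
ready. If one remains, all its pairs are completed and we simply close
it.

A block followed by $n$ qubits costs $3+4+2n$ operations. The cost $T(n)$
of finishing $n$ qubits thus obeys $T(n+4)=T(n)+2n+7$, with $T(0)=0$ and
$T(1)=1$. Hence
\begin{equation}
T(n)=\frac{n^2+3n}{4}\qquad(n=0,1\bmod4)\;.
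\end{equation}

It remains to start the process. If $N=0$ or $1\bmod4$, move qubit $1$ to
$A$ and qubit $3$ to $iA$. The first block is then ready, and the total is
\begin{equation}
2+T(N)=\frac{N^2+3N+8}{4}=L_{\rm opt}(N)\;,
\end{equation}
since $N^2+3N$ is divisible by four. For example, four qubits are
addressed in the order $1,3,2,4,3,1,2,3,4$.

If $N=2$ or $3\bmod4$, move qubit $1$ to $A$ and qubit $2$ to $i\xi$,
where $A\xi\equiv J_{12}/\pi$ and $|\xi-A|\le1/(2A)$. This completes
$(1,2)$ and provides a frame. Apply stage (iii) with $c=1$ and $d=2$, and
continue with the remaining $N-2$ qubits. The total is
\begin{equation}
2+(N-2)+2+T(N-2)=\frac{N^2+3N+6}{4}\;.
\end{equation}
This equals $L_{\rm opt}(N)$ as well. Together with Sec.~\ref{lower}, the
two cases prove Eq.~(\ref{main}).

Several properties of this gate are relevant in practice.
\begin{enumerate}
\item The order depends only on $N$, so a new $J$ changes only the
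amplitudes and phases of the pulses. They follow from
Eq.~(\ref{explicit}) in $O(N^3)$ arithmetic steps. No single-qubit
corrections are needed.

\item The longest move is at most $\sqrt2A+2\delta$. For $A=4$ this gives
$|\beta_t|<8.4$, for every $N$ and $J$. All but $O(N)$ of the moves go
between points near $0$ and have length at most $2\delta$.

\item At most four qubits are ever away from $0$ by more than $\delta$,
so $\sum_j|V_j|\le4A+2N/A$. With $A=\max(4,\sqrt{N/2})$ instead, a bus
that starts in the vacuum holds $O(N)$ photons on average at all times.

\item Suppose that $J_{ij}=0$ for $|i-j|>p$, where $p\ge3$. Qubits beyond
$d+p$ can then be skipped in stages (ii) and (iii), because they have not
yet moved and their totals with the block have the required value of
zero. Each block costs at most $2p+7$ operations, and the whole gate at
most $(2p+7)N/4+p+5$. Reference~\cite{bro11} uses $2pN-p^2-p+2$.
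\end{enumerate}

\section{Specific example---the square-lattice cluster state}

Special couplings can be much cheaper than generic ones. Place qubits at
the sites $(x,y)$ with $1\le x\le n$ and $1\le y\le m$, where
$2\le m\le n$. The cluster state is obtained, up to $z$ rotations, by
applying $U(J)$ to $|+\rangle^{\otimes mn}$ with $J=\pi/4$ between nearest
neighbours and $J=0$ otherwise. Every qubit must be displaced and must
return to zero, so at least $2mn$ operations are needed. We show that
this many suffice.

Call a site even or odd according to the parity of $r=x+y$. Each qubit
has just two operations, one to \emph{open} it and the opposite one to
close it. The opening displacement is $s_r\beta$ at even sites and
$is_r\beta$ at odd sites, where $\beta$ is real and
$s_r=(-1)^{\lfloor r/2\rfloor}$. Qubits of equal parity move along the
same axis, so they acquire no coupling.

Now take the unit squares whose lower left corner $(x,y)$ is even, and
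list them by increasing $x+y$, breaking ties by increasing $x$. For each
square in turn, omitting any corner outside the array,
\begin{enumerate}
\item open the odd qubit $(x+1,y)$,
\item close the even qubit $(x,y)$ and open the even qubit $(x+1,y+1)$,
\item close the odd qubit $(x,y+1)$.
\end{enumerate}
The odd qubit opened in step 1 is closed in step 3 of the square at
$(x+1,y-1)$, which is next in the list. During step 2, therefore, the odd
qubits on the bus are exactly the odd corners of the current square.

Apply Eq.~(\ref{Jclosed}) with $j$ the even qubit $(x,y)$. It is opened in
the square at $(x-1,y-1)$, when the odd qubits present are $(x-1,y)$ and
$(x,y-1)$. Each acquires the coupling
\begin{equation}
2\,(is_{r-1}\beta)\wedge(s_r\beta)=-2s_{r-1}s_r\beta^2=2\beta^2\;.
\end{equation}
It is closed in the square at $(x,y)$, when the odd qubits present are
$(x+1,y)$ and $(x,y+1)$. Each acquires
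\begin{equation}
2\,(is_{r+1}\beta)\wedge(-s_r\beta)=2s_{r+1}s_r\beta^2=2\beta^2\;.
\end{equation}
Every other odd qubit is at zero on both occasions and acquires nothing.
The result is the uniform nearest-neighbour Ising gate of strength
$2\beta^2$. The cluster state follows for $\beta=\sqrt{\pi/8}$, the same
amplitude as in the two-qubit gate of Ref.~\cite{spi06}.

As a check, number a $3\times3$ array row by row and mark closing
operations with a bar. The sequence is
\begin{equation}
1\,4\,7\,2\,\bar1\,5\,\bar4\,3\,\bar2\,8\,\bar7\,6\,\bar5\,9\,
\bar8\,\bar3\,\bar6\,\bar9\;.
\end{equation}
The operations of the other parity that lie between $4$ and $\bar4$
belong to qubits $7$, $1$ and $5$, which are the neighbours of $4$. The
same holds for qubits $2$, $6$ and $8$.

The even qubit $(x,y)$ is closed before $(x+2,y)$ is opened, so each row
has at most one even qubit on the bus, and there are at most $m+2$ qubits
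on the bus in all. An even qubit waits there for $O(m)$ operations, while
odd qubits come and go without coupling to it. Such waiting is excluded
in the bound of Ref.~\cite{hor11}, and is used in a more limited way in
Ref.~\cite{bro12}. It resembles the storage of a row of photons in
delay-line schemes for cluster states \cite{pic17,wan21}.

\section{Approximate gates through large bus displacements}
\label{approx}

The bounds of Sec.~\ref{lower} concern exact gates. Since couplings are
phases, one large displacement can approximately set many of them at
once. We say that a closed sequence has error $\eta$ if its gate is
within operator-norm distance $\eta$ of $U(J)$, allowing $z$ rotations
and a global phase.

We need an approximate form of Eq.~(\ref{solve}), obtained by the usual
argument for rapidly growing sequences. Let $R\ge2$, and suppose that
$|e_1|=2$ and $|e_{l+1}|\ge R|e_l|$ for $l<g$. Start from any trial move
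$v$. For $l=1,\dots,g$ in turn, add to $v$ a real multiple of $ie_l$, of
length at most $1/(2|e_l|)$, that gives $e_l\wedge v$ a prescribed value
modulo $1$. The corrections after the $l$th have total length at most
$1/|e_{l+1}|$, so they disturb that value by at most $1/R$. All $g$
values are thus set to within $1/R$, and $v$ has changed by at most
$1/2$.

Now work in rounds, taking the next $g$ qubits as pivots, or all that
remain if there are fewer. Every remaining qubit moves once per round, in
increasing order. The first pivot moves to $2$. The $l$th pivot moves to
within $1/2$ of $y_l=2(2R)^{l-1}$, while setting its couplings to the
earlier pivots. The growth condition holds because
$y_{l+1}-\frac12\ge R(y_l+\frac12)$. Each later qubit sets its couplings
to all the pivots and ends within $1/2$ of $0$. The pivots are then
closed.

No move exceeds $y_g+1$, so $|\beta_t|\le4(2R)^{g-1}$. Each coupling is
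correct to within $\pi/R$ modulo $\pi$, and the choice $R=2N^2/\eta$ keeps
the error below $\pi M/R\le\eta$. The rounds contain
$N,\,N-g,\,N-2g,\dots$ moves, at most $N+N^2/(2g)$ in all, and there are
$N$ closing operations. For a given $B\ge4$ take
\begin{equation}
g=1+\left\lfloor\frac{\ln(B/4)}{\ln 2R}\right\rfloor
\ge\frac{\ln(BR/2)}{2\ln2R}\;.
\end{equation}
The number of operations then satisfies
\begin{equation}
L\le2N+N^2\,\frac{\ln(4N^2/\eta)}{\ln(BN^2/\eta)}\;.
\end{equation}
As $4N^2/\eta\le(N/\eta)^2$, this is the upper bound in
Eq.~(\ref{trade}). If $B\ge4(4N^2/\eta)^{N-1}$, there is only one round
and $L=2N$.

The matching lower bounds are proved in Appendix 1. They show that the
$2N$-step gate necessarily has very large amplitudes. If $B$ grows only
polynomially in $N/\eta$, of order $N^2$ operations remain necessary,
even at constant error.

\section{The same gates through controlled bus rotations}

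Many systems offer the dispersive coupling $\hbar\chi\sigma_za^\dagger a$
in place of a controlled displacement. Van Loock \emph{et al.}
\cite{loo08} showed that
\begin{equation}
\begin{split}
D(\alpha\cos\theta)\,e^{-i\theta\sigma_za^\dagger a}D(-2\alpha)\,
e^{i\theta\sigma_za^\dagger a}D(\alpha\cos\theta)\\
=D(2i\alpha\sigma_z\sin\theta)\;.
\end{split}
\end{equation}
This identity is exact for complex $\alpha$, and the reversed rotation is
obtained by flipping the qubit before and after it. All our sequences can
therefore be run, however small $\theta\neq0$ may be, with two controlled
rotations per operation. The direction of each move is set by the phase
of a classical drive, so in these systems the gate of Sec.~\ref{general}
needs no hardware beyond that of Sec.~\ref{twoquad}. We do not claim that
the resulting number of rotations is minimal.

\section{Discussion}

We have found how many times the qubits must address the bus in a
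measurement-free Ising gate. The answers are
\begin{itemize}
\item $\lceil(N^2+3N+6)/4\rceil$ for arbitrary couplings, asymptotically a
quarter of the best earlier count,
\item $(N^2+3N-2)/2$ with two fixed quadratures,
\item two per qubit for the square-lattice cluster state, and
\item Eq.~(\ref{trade}) when errors are tolerated.
\end{itemize}
The first two savings carry over to the Ising factors in each Trotter
step of the pairing Hamiltonian of Ref.~\cite{bro11}, and to any other
algorithm built from dense commuting two-qubit layers.

Two limits of these results should be kept in mind. First, the exact
optimality statements refer to sequences of $\sigma_z$-controlled
displacements, which is also the setting of
Refs.~\cite{bro11,hor11,bro12}. Appendix 2 shows that arbitrary
single-qubit gates, applied while a qubit is off the bus, cannot improve
the leading term $N^2/4$. If they are allowed at any time, we can show
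only that they save at most a factor of two asymptotically.

Second, we have minimised the number of operations and not the
decoherence. Photon loss dephases a qubit for as long as it is on the bus
\cite{lou08}, and our sequences keep qubits there longer than the
pair-by-pair gate does. They are best suited to a long-lived bus, where
switching and addressing dominate the cost. For a lossy bus the best
compromise will depend on the device.

\section{Appendix 1}

Here we prove the lower bound in Eq.~(\ref{trade}), for $B\ge4$ and
$\eta\le1/4$.

Suppose that a closed sequence with couplings $J'$ approximates $U(J)$
with error $\eta$, and put $\Delta=J'-J$. Then for some $h_i$ and $\phi$
the function
\begin{equation}
\Phi(z)=\sum_{i<j}\Delta_{ij}z_iz_j+\sum_ih_iz_i+\phi
\end{equation}
is within $\pi\eta/2\le2\eta$ of a multiple of $2\pi$ for every
$z\in\{\pm1\}^N$. Take a qubit $i$ and a set $S$ of other qubits, and let
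superscripts indicate which signs are reversed. We have
\begin{equation}
\Phi(z)-\Phi(z^i)-\Phi(z^S)+\Phi(z^{i,S})
=4z_i\sum_{j\in S}\Delta_{ij}z_j\;.
\end{equation}
Let $d_{ij}$ be the distance from $\Delta_{ij}$ to the nearest multiple
of $\pi/2$. Choosing the signs $z_j$ suitably shows that
$\sum_{j\in S}d_{ij}$ is within $2\eta$ of a multiple of $\pi/2$, for
every $S$. In particular each $d_{ij}\le2\eta$. Now enlarge $S$ one qubit
at a time. A sum that is at most $2\eta$ grows to at most
$4\eta<\pi/2-2\eta$, and so must again be at most $2\eta$. Hence
$\sum_jd_{ij}\le2\eta$ for each $i$, and
\begin{equation}
\label{ball}
\sum_{i<j}d_{ij}\le N\eta\;.
\end{equation}

A qubit with fewer than two operations in a closed sequence has no
couplings. For the target with all $J_{ij}=\pi/4$ this would give
$d_{ij}=\pi/4>2\eta$. So the worst case always needs $L\ge2N$.

Next suppose that $L$ operations suffice for every $J$, padding shorter
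sequences with zero displacements. We may assume $L\le N^2$, as otherwise
there is nothing to prove. Round the real and imaginary parts of each
$\beta_t$ towards zero, to multiples of $\gamma=\eta/(2L^2B)$. Each wedge
product in Eq.~(\ref{Jgen}) changes by at most $2\sqrt2B\gamma$, so the
changes in the couplings sum to at most $\eta$. The number of rounded
sequences, including the choice of order, is at most
\begin{equation}
\big[N(2B/\gamma+1)^2\big]^L\le\big(25N^9B^4/\eta^2\big)^L\;.
\end{equation}
By Eq.~(\ref{ball}), the $\ell_1$ balls of radius $(N+1)\eta$ around their
couplings cover the torus of all $J$ modulo $\pi/2$. Using
$M!\ge(M/e)^M$, each ball covers a fraction at most
\begin{equation}
\frac{[2(N+1)\eta]^M}{M!\,(\pi/2)^M}
\le\left[\frac{8e(N+1)\eta}{\pi N(N-1)}\right]^M
\le\left(\frac{21\eta}{N}\right)^M.
\end{equation}
It follows that
\begin{equation}
L\ge\frac{M\,\ln[N/(21\eta)]}{\ln(25N^9B^4/\eta^2)}\;.
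\end{equation}
The denominator is at most $10\ln(BN/\eta)$, and $M\ge N^2/4$. For
$N/\eta\ge441$ we therefore have
\begin{equation}
L\ge\frac{N^2}{80}\,\frac{\ln(N/\eta)}{\ln(BN/\eta)}\;.
\end{equation}
Otherwise $N\le110$, and the same inequality follows from $L\ge2N$. These
two lower bounds on $L$ together establish Eq.~(\ref{trade}).

\section{Appendix 2}

Suppose that arbitrary single-qubit gates may be placed between the bus
operations, and that the whole circuit must equal $U(J)$ on the qubits
and the identity on the bus. Move all the single-qubit gates to the end.
Each bus operation becomes $D(\beta\,\mathbf{n}\cdot\boldsymbol{\sigma}_j)$
for some unit vector $\mathbf{n}$, and so has four real parameters. The
final gates and a global phase add $3N+1$ more.

The matrix element of the circuit in the bus vacuum is a smooth function
of these parameters. This follows on expanding each operation over the
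two eigenprojectors of $\mathbf{n}\cdot\boldsymbol{\sigma}_j$, which gives
a finite sum of smooth terms. If the circuits of length $L$ reach a set
of $J$ of positive measure, the values of these functions include a set
of matrices $e^{i\phi}U(J)$ of Hausdorff dimension $M+1$. Smooth maps and
countable unions do not increase that dimension. Hence $4L+3N\ge M$, or
\begin{equation}
L\ge\frac{N^2-7N}{8}\;.
\end{equation}

Now suppose that a qubit receives a general single-qubit gate only when
it is off the bus, meaning that its displacements since the previous such
gate sum to zero. The operations on each qubit then fall into visits,
each closed and each with a single axis $\mathbf{n}$. A visit of $k$
operations has $2(k-1)$ displacement parameters and two for the axis,
making $2k$. The same argument gives $2L+3N\ge M$, so almost every $J$
needs
\begin{equation}
L\ge\frac{N^2-7N}{4}\;.
\end{equation}
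The gate of Sec.~\ref{general} is therefore optimal to leading order in
this larger class too.

\end{document}
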